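\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\F}{\mathcal{F}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{Remark}{Remark}
\begin{document}

\title{\textbf{\Large Necessary and sufficient conditions for the stability\\
of the essential spectrum in curved quantum layers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We ask when a layer built along a complete non-compact submanifold of the Euclidean space has the same essential Dirichlet spectrum as the straight layer. Krej\v{c}i\v{r}\'{\i}k and Lu proved that it does if the second fundamental form and the twisting of the cross-section vanish at infinity. We show that the second fundamental form need only vanish weakly, and we find the exact condition on the twisting in this situation. For round tubes about curves and surfaces, in any codimension, the weak vanishing is also necessary. This is false in all higher dimensions. The necessity comes from a rigidity theorem: the spectrum of the tube about a non-planar surface always starts strictly below that of the planar tube. In particular, we prove the conjecture that non-planar asymptotically flat layers have bound states, and we need no integrability of the Gauss curvature.
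\end{abstract}

\section{Introduction}

A quantum particle kept by hard walls near an $n$-dimensional submanifold $\Sigma$ of $\Real^{n+k}$ is described by the Dirichlet Laplacian $-\Delta_D^\Omega$ in a \emph{layer} $\Omega$, swept out by a bounded cross-section $\omega\subset\Real^k$ moving along $\Sigma$. The strips, tubes and layers of nanostructure physics correspond to $(n,k)=(1,1)$, $(1,2)$ and $(2,1)$. Eigenvalues are the energies of trapped particles, and the energies at which a particle can escape lie in the essential spectrum.

Let $E_1$ be the lowest Dirichlet eigenvalue of $\omega$. The straight layer $\Real^n\times\omega$ has spectrum $[E_1,\infty)$, so one expects
\begin{equation}\label{goal}
  \ess(-\Delta_D^\Omega)=[E_1,\infty)
\end{equation}
for layers which straighten out at infinity. Our aim is to determine what ``straighten out'' has to mean. Bending tends to lower the spectrum and twisting tends to raise it, so there is a condition to be found for each.

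\subsection{Previous results and our strategy}

The problem has two halves:
\begin{enumerate}
\item[(i)] prove \eqref{goal} under the weakest asymptotic conditions;
\item[(ii)] show that any bending which persists at infinity creates essential spectrum below $E_1$.
\end{enumerate}

\paragraph{\emph{Ad} (i).}
For curves whose curvature tends to zero, \eqref{goal} was proved for strips in \cite{KK} and for untwisted tubes in \cite{ChDFK}. For $n\ge2$, the threshold of the essential spectrum was studied in \cite{DEK,CEK,LL1,LL2}. The most general result we know is that of Krej\v{c}i\v{r}\'{\i}k and Lu \cite[Thm.~3]{KL}. It gives \eqref{goal} for all $n$ and $k$ if the second fundamental form tends to zero and the connection form of the frame carrying $\omega$ tends to zero on a sequence of growing balls. Some restriction on the twisting is needed, since diverging twisting can even make the spectrum discrete \cite{K}.

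These hypotheses make the metric of $\Omega$ in Fermi coordinates close to the product metric. Under ours it need not be close. We therefore compare domains instead of metrics, by placing remote pieces of $\Omega$ in $\Real^{n+k}$ and passing to limits there. From \cite{KL} we take the local graph description of $\Sigma$ and the Weyl criterion for quadratic forms. Limits at infinity (see \cite{LS}) and capacity (see \cite{MS}) are classical tools for essential spectra.

\paragraph{\emph{Ad} (ii).}
A limit of $\Sigma$ at infinity can be any complete submanifold of bounded curvature. One must therefore prove $\inf\sigma(-\Delta_D^\Omega)<E_1$ for \emph{every} non-flat base. For curves this is the effect found in \cite{GJ,ChDFK}. For surfaces in $\Real^3$ with integrable Gauss curvature $K$, it was proved in \cite{DEK,CEK} when $\int K\le0$, and under further assumptions on width, symmetry or the gradient of the mean curvature otherwise. Convex graphs were treated in \cite{LL1}, and higher codimensions, under parabolicity and an integral curvature condition, in \cite{LL2}. Lu and Rowlett \cite{LR} covered asymptotically flat surfaces with $K\ge0$, and thin layers over parabolic ones. The general asymptotically flat case with $K\in L^1$ is the open problem of \cite{DEK,CEK}, stated as a conjecture in \cite{Lu,LR}. To our knowledge it has remained open.

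We use trial functions of the kind introduced in \cite{GJ,DEK}. If none of them has energy below $E_1$, then $-\Delta+\frac25K\ge0$ on $\Sigma$. A method from the theory of stable minimal surfaces, due to Pogorelov \cite{P} and developed in \cite{CM,C,BC}, then gives quadratic area growth. It follows that the mean curvature lies in $H^{-1}(\Sigma)$. The main new step is to run Simon's monotonicity argument \cite{S}, which normally needs mean curvature in $L^2$, with this weaker information. It shows that the area grows at least as fast as in the plane, and this forces flatness.

\subsection{The general setting and main results}

Let $\Sigma$ be a connected non-compact $n$-manifold and $X:\Sigma\to\Real^{n+k}$ an immersion of class $C^{1,1}_{\rm loc}$ whose induced metric is complete. We write $d$ for the distance, $B(y,R)$ for geodesic balls, and $T_x$ for the orthogonal projection of $\Real^{n+k}$ onto the tangent space at $x$. Let $A$ be the second fundamental form, $A_u$ the shape operator for a normal vector $u$, and $\|A\|_\infty$ the essential supremum of $\|A_u\|$ over unit normals. We impose the usual restriction on the width,
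\begin{equation}\label{width}
  \kappa:=a\,\|A\|_\infty<1 .
\end{equation}
Let $\pi:V\to\Sigma$ be the bundle of normal vectors of length less than $a$, with the flat metric pulled back by $p(x,u):=X(x)+u$.

Let $\omega$ be a connected open subset of the ball $B_a\subset\Real^k$. A \emph{layer} is an open set $\Omega\subset V$ each of whose fibres is the image of $\omega$ under a linear isometry. We assume nothing about $\partial\omega$ or about the speed of the twisting, and $p$ need not be injective. We write $\Omega|_U:=\Omega\cap\pi^{-1}(U)$.

\begin{definition}
$\Sigma$ is \emph{weakly asymptotically flat} if
$\displaystyle\lim_{y\to\infty}\ \sup_{x\in B(y,1)}\|T_x-T_y\|=0$.
\end{definition}

The same then holds for balls of any fixed radius. As $A$ is the derivative of $T$, the definition says that $A$ tends to zero weakly. For example, the graph of $c\,(1+|x|^2)^{-1}\sin|x|^2$ over $\Real^n$ is weakly asymptotically flat, although its curvature does not decay.

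An \emph{adapted sequence} consists of points $y_i\to\infty$ and Euclidean isometries $M_i$ such that $M_iX(y_i)\to0$ and the tangent space of $M_i\circ X$ at $y_i$ tends to $\Real^n\times\{0\}$. We put $\Omega_i(R):=M_ip(\Omega|_{B(y_i,R)})$. Let $D_R$ be the open ball of radius $R$ about $0$ in $\Real^n$, and let
\[
 \capa S:=\inf\big\{\|v\|^2_{H^1(\Real^{n+k})}:\ v\ge1\text{ near }S\big\}.
\]

\begin{definition}\label{untwisted}
$\Omega$ is \emph{asymptotically untwisted} if there is an adapted sequence such that $\capa(S\setminus\Omega_i(R))\to0$ for every $R>0$ and every compact $S\subset D_R\times\omega$.
\end{definition}

Our first theorem holds in all dimensions and codimensions.

\begin{Theorem}\label{thm1}
Let $\Sigma$ be weakly asymptotically flat. Then $\ess(-\Delta_D^\Omega)\subset[E_1,\infty)$, and the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\ess(-\Delta_D^\Omega)=[E_1,\infty)$;
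\item[\rm(b)] $E_1\in\ess(-\Delta_D^\Omega)$;
\item[\rm(c)] $\Omega$ is asymptotically untwisted.
\end{enumerate}
\end{Theorem}

The layers of \cite[Thm.~3]{KL} satisfy (c), see Remark~\ref{frames}. So does a straight tube in $\Real^3$ twisted by the angle $s^{-1}\sin s^4$, whose derivative is unbounded.

For the converse we exclude twisting and consider low dimensions:
\begin{equation}\tag{H}\label{H}
\begin{minipage}{0.8\textwidth}
either $n=1$ and $\omega$ is fixed in a parallel frame of the normal bundle,\\
or $n=2$ and $\omega=B_a$, that is, $\Omega=V$.
\end{minipage}
\end{equation}
The codimension is arbitrary, and so is the width, subject to \eqref{width}.

\begin{Theorem}\label{thm2}
Assume \eqref{H}. If $X(\Sigma)$ is not an affine subspace, then $\inf\sigma(-\Delta_D^\Omega)<E_1$.
\end{Theorem}

\begin{Theorem}\label{thm3}
Assume \eqref{H}. The following are equivalent:
\begin{enumerate}
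\item[\rm(a)] $\ess(-\Delta_D^\Omega)=[E_1,\infty)$;
\item[\rm(b)] $\inf\ess(-\Delta_D^\Omega)\ge E_1$;
\item[\rm(c)] $\Sigma$ is weakly asymptotically flat.
\end{enumerate}
\end{Theorem}

Together the two theorems prove the conjecture mentioned above, without the hypothesis $K\in L^1$.

\begin{Corollary}
Assume \eqref{H}. If $\Sigma$ is weakly asymptotically flat and $X(\Sigma)$ is not an affine subspace, then $-\Delta_D^\Omega$ has a discrete eigenvalue below $E_1$.
\end{Corollary}

Both restrictions in \eqref{H} are needed. For $n\ge3$ and any $k$, let $\Sigma$ be the product of $\Real^{n-2}$ with a two-sphere of radius $\rho>a$. Then $V=\Omega'\times\Real^{n-2}$, where
\[
 \Omega'=\{(z,v)\in\Real^3\times\Real^{k-1}:\ (|z|-\rho)^2+|v|^2<a^2\}.
\]
If $\chi$ is the ground state of $B_a$, then $|z|^{-1}\chi(|z|-\rho,v)$ is a positive Dirichlet eigenfunction of $\Omega'$ with eigenvalue $E_1$. The spectrum of $V$ is thus exactly $[E_1,\infty)$, and Theorems~\ref{thm2} and~\ref{thm3} both fail.

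Twisting can also cancel bending. Fix a square $\omega$ in the Frenet frame of a curve $\Real\to\Real^3$ of constant curvature $c$ and torsion $\tau$. By Fourier transform along the curve, the spectrum is a half-line $[\lambda(c,\tau),\infty)$ with $\lambda$ continuous. Theorem~\ref{thm2} gives $\lambda(c,0)<E_1$ for $c>0$, and Theorem~\ref{thm1} gives $\lambda(0,\tau)>E_1$ for $\tau>0$. Hence \eqref{goal} holds for some helix with $c>0$.

We do not decide whether Theorems~\ref{thm2} and~\ref{thm3} extend to parallel non-round cross-sections when $n=2$ and $k\ge2$.

\subsection{The content of the paper}

Section~\ref{Sec.pre} describes the layer at infinity and estimates the energy of the trial functions. The three theorems are proved in Section~\ref{Sec.proofs}. The last two depend on a rigidity criterion which involves only $\Sigma$; its proof occupies Appendix~\ref{App}.

\section{Preliminaries}\label{Sec.pre}

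By scaling we take $a=1$. The letter $C$ denotes constants which may change from line to line, $o\in\Sigma$ is a fixed point, and $\|\cdot\|$ applied to a function is the $L^2$ norm. We put
\[
 Q[\psi]:=\|\nabla\psi\|^2-E_1\|\psi\|^2,\qquad\psi\in H^1_0(\Omega).
\]
Let $\chi>0$ be the normalised ground state of $\omega$. Let $H=\operatorname{tr}A=\Delta X$ be the mean curvature vector and $K$ the Gauss curvature, with $K:=0$ if $n=1$.

By \eqref{width}, $\|T_x-T_{x'}\|\le\kappa\,d(x,x')$. Hence near each point $\Sigma$ is a graph over a tangent disc of fixed radius, with uniform $C^{1,1}$ bounds. By mollification, $X$ can be approximated in the fine $C^1$ topology and in $H^2_{\rm loc}$ by smooth immersions with uniformly bounded second fundamental forms. We use this when quoting results stated for smooth immersions.

Integrating along a shortest path, we get $|\langle u,X(x')-X(x)\rangle|\le\frac12\kappa\,d(x,x')^2$ for $(x,u)\in V$. Therefore
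\begin{equation}\label{inj}
 \big\langle p(x',u')-p(x,u),\,X(x')-X(x)\big\rangle\ge|X(x')-X(x)|^2-\kappa\,d(x,x')^2
\end{equation}
for any two points of $V$. In particular $p$ is locally bi-Lipschitz, hence open, and it provides flat charts on $V$. In Fermi coordinates the volume element and the gradient are
\begin{equation}\label{Fermi}
 J\,dx\,du,\quad J:=\det(1-A_u),\qquad
 |\nabla\psi|^2=|(1-A_u)^{-1}\nabla^h\psi|^2+|\nabla_u\psi|^2 ,
\end{equation}
where $\nabla^h$ is the horizontal gradient for the normal connection.

\begin{Lemma}\label{graph}
Let $\Sigma$ be weakly asymptotically flat, $(y_i,M_i)$ an adapted sequence and $R>0$. For large $i$, $M_i\circ X$ maps a neighbourhood of $B(y_i,R)$ bijectively onto the graph of a function $\sigma_i:D_{2R}\to\Real^k$, and $\sigma_i\to0$ in $C^1$. Over this neighbourhood, $V$ has a trivialisation $\Phi_i:D_{2R}\times B_1\to V$, linear and isometric on fibres, such that the maps $P_i:=M_i\circ p\circ\Phi_i$ are uniformly bi-Lipschitz onto their images and converge uniformly to the identity.
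\end{Lemma}

\begin{proof}
Replace $X$ by $M_i\circ X$. On $B(y_i,10R)$ the tangent spaces converge uniformly to $\Real^n\times\{0\}$. So the projection onto $\Real^n$ is a local diffeomorphism there, and its differential is asymptotically isometric. Lifting segments issuing from the image of $y_i$, which is possible by completeness, gives the graph. It contains $B(y_i,R)$ by uniqueness of lifts.

Apply the Gram--Schmidt process to the normal projections of the last $k$ basis vectors. The resulting frames are uniformly Lipschitz and tend uniformly to the standard frame. They define $\Phi_i$, and then $P_i$ is uniformly Lipschitz and tends to the identity. On the graph $d(x,x')\le(1+o(1))|X(x')-X(x)|$. Since $\kappa<1$, \eqref{inj} gives $|X(x')-X(x)|\le C|p(x',u')-p(x,u)|$. The same bound for $|u'-u|$ follows, so the inverses are uniformly Lipschitz.
\end{proof}

Thus, for large $i$, $M_i\circ p$ is an isometry of $\Omega|_{B(y_i,R)}$ onto the open set $\Omega_i(R)$. We use it to \emph{transplant} functions between $\Omega$ and $\Real^n\times\Real^k$, extending them by zero. By degree theory, each compact subset of $D_{2R}\times B_1$ lies in the image of $P_i$ for large $i$.

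\begin{Remark}\label{frames}
Let $\Sigma$ be weakly asymptotically flat. Suppose that, for some $y_i\to\infty$ and $R_i\to\infty$, $\omega$ is fixed over $B(y_i,R_i)$ in an orthonormal normal frame whose oscillation on $B(y_i,R)$ tends to zero for every $R$. Choose $M_i$ to send the frame at $y_i$ to the standard one. By Lemma~\ref{graph}, the sets $S\setminus\Omega_i(R)$ of Definition~\ref{untwisted} are eventually empty, so $\Omega$ is asymptotically untwisted.

This applies to the layers of \cite{KL}, where the derivatives of the frames tend to zero. It applies to $\Omega=V$, with the frames of Lemma~\ref{graph}. It also applies to a parallel frame along a curve with unit tangent $e$. Indeed, a parallel unit normal $\nu$ satisfies $\nu'=-\langle\nu,e'\rangle e$. If $e=e_0+o(1)$ on an interval, then $\langle\nu,e_0\rangle=o(1)$, and the part of $\nu'$ orthogonal to $e_0$ is $o(1)$ too.
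\end{Remark}

\begin{Lemma}\label{limit}
In the situation of Lemma~\ref{graph}, let $D$ be an open cube with $\overline D\subset D_R$. Let $\psi_i$ be Lipschitz functions with compact support in $\Omega$ whose transplants are bounded in $H^1(D\times\Real^k)$. Then a subsequence of the transplants converges, weakly in $H^1(D\times\Real^k)$ and strongly in $L^2$, to a function $\psi$. For almost every $x\in D$ there is $O_x\in O(k)$ with $\psi(x,\cdot)\in H^1_0(O_x\omega)$. In particular $\|\nabla_u\psi\|^2\ge E_1\|\psi\|^2$.
\end{Lemma}

\begin{proof}
The supports are bounded, so the convergence follows from Rellich's theorem, and $\psi=0$ for $|u|>1$. Let $D'\Subset D$. By Lemma~\ref{graph}, the functions $v_i:=\psi_i\circ P_i$ are bounded in $H^1(D'\times B_1)$ and tend to $\psi$ in $L^2$. Moreover $v_i(x,\cdot)\in H^1_0(O_{i,x}\omega)$ for some $O_{i,x}\in O(k)$.

Along a subsequence, $v_i(x,\cdot)\to\psi(x,\cdot)$ in $L^2$ for almost every $x$. By Fatou's lemma, for almost every $x$ there is a further subsequence along which $v_i(x,\cdot)$ is bounded in $H^1$ and $O_{i,x}\to O_x$. Then $v_i(x,O_{i,x}\,\cdot)$ converges weakly in $H^1_0(\omega)$ to $\psi(x,O_x\,\cdot)$.
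\end{proof}

We turn to the trial functions. A pair of compactly supported Lipschitz maps $f:\Sigma\to\Real$ and $W:\Sigma\to\Real^{n+k}$ is \emph{admissible} if $f=1$ on $\supp W$. Given constants $\beta,C_0>0$, put
\begin{equation}\label{F}
 \F(f,W):=\int_\Sigma\Big(\beta|\nabla f|^2+Kf^2-\langle H,W\rangle\Big)+C_0\|W\|^2_{H^1(\Sigma)} .
\end{equation}

\begin{Lemma}\label{trial}
Assume \eqref{H}. There are $\beta$ and $C_0$, with $\beta=\frac52$ if $n=2$, such that for every admissible pair the function $\psi:=\chi(u)\big(f+\langle u,W\rangle\big)\in H^1_0(\Omega)$ satisfies
\[
 Q[\psi]\le\F(f,W),\qquad\|\psi\|^2\le C\big(\|f\|^2+\|W\|^2\big).
\]
\end{Lemma}

\begin{proof}
The bound on $\|\psi\|$ is clear. Write $\phi:=f+\langle u,W\rangle$. We have $J=1-\langle H,u\rangle$ if $n=1$, and $J=1-\langle H,u\rangle+\det A_u$ if $n=2$. By the Gauss equation, $\Delta_uJ=2K$. On each fibre, the equation for $\chi$ and an integration by parts give
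\begin{align*}
 \int\big(|\nabla_u\psi|^2-E_1\psi^2\big)J\,du
 &=\int\chi^2\Big(J|\nabla_u\phi|^2+\tfrac12\dive_u(\phi^2\nabla_uJ)\Big)du\\
 &=\int\chi^2\Big(J|\nabla_u\phi|^2+K\phi^2+\phi\,\langle\nabla_u\phi,\nabla_uJ\rangle\Big)du\\
 &\le Kf^2-\langle H,W\rangle+C|W|^2 .
\end{align*}
In the last step we used $fW=W$. For $n=2$ we also used that $\chi$ is even, so the terms linear in $u$ drop out.

By \eqref{H}, $\nabla^h\chi=0$. The horizontal derivative of $\langle u,W\rangle$ in a direction $e$ is $\langle u,dW(e)\rangle-\langle A_ue,W\rangle$, and $\nabla f=0$ almost everywhere on $\supp W$. By \eqref{Fermi}, the horizontal energy of a fibre is therefore at most
\[
 \langle\mathcal B\nabla f,\nabla f\rangle+C\big(|W|^2+|dW|^2\big),\qquad
 \mathcal B:=\int\chi^2J\,(1-A_u)^{-2}\,du .
\]
As $\mathcal B$ is bounded, it remains to show that $\mathcal B\le\frac52$ when $n=2$.

Let $t_1,t_2$ be the eigenvalues of $A_u$. The average of $J(1-A_u)^{-2}$ over $\pm u$ has eigenvalues $(1-t_1t_2)/(1-t_j^2)$, $j=1,2$. At a given point, $A$ takes values in a subspace of the normal space of dimension $l:=\min(k,3)$. If $\Pi$ is the projection onto it, then $|t_j|\le|\Pi u|$, and so
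\[
 \mathcal B\le2I-1,\qquad I:=\int\frac{\chi^2\,du}{1-|\Pi u|^2}.
\]
The function $\chi$ is a multiple of $\prod_{s\ge1}(1-j_1^2|u|^2/j_s^2)$, where $j_1<j_2<\dots$ are the positive zeros of the Bessel function of order $k/2-1$. Hence $\chi/(1-|u|^2)$ is a positive decreasing function of $|u|<1$, whereas the spherical mean of $(1-|\Pi u|^2)^{-1}$ is increasing. By Chebyshev's integral inequality, $I$ does not decrease if $\chi^2du$ is replaced by the probability measure proportional to $(1-|u|^2)^2du$. The image of that measure under $\Pi$ has density proportional to $(1-|v|^2)^b$, with $b=2+(k-l)/2$. Evaluating the Beta integrals, we get $I\le1+l/(2b)\le\frac74$.
\end{proof}

\section{Proofs}\label{Sec.proofs}

For an open set $U\subset\Sigma$, let $\lambda_1(U)$ be the bottom of the Dirichlet spectrum of $\Omega|_U$. The projection $\pi$ is Lipschitz, and $H^1_0(\Omega)\to L^2(\Omega|_U)$ is compact for bounded $U$. So Persson's formula (cf.~\cite[Thm.~3.12]{CFKS}) holds:
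\begin{equation}\label{Persson}
 \inf\ess(-\Delta_D^\Omega)=\sup\big\{\lambda_1(\Sigma\setminus\mathcal C):\ \mathcal C\subset\Sigma\text{ compact}\big\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Put $\Lambda(R):=\liminf_{y\to\infty}\lambda_1(B(y,R))$. We claim that
\begin{equation}\label{Lambda}
 E_1\le\Lambda(R)\le\inf\ess(-\Delta_D^\Omega)+CR^{-2},
\end{equation}
with $C$ independent of $R$. Letting $R\to\infty$ then gives the first assertion.

For the left inequality, apply Lemma~\ref{limit}, with a large cube, to normalised almost minimisers over balls $B(y_i,R)$ realising $\Lambda(R)$. The limit $\psi$ has norm one, and $E_1\le\|\nabla\psi\|^2\le\Lambda(R)$.

For the right inequality, take a maximal $R/2$-separated set $\{z_j\}\subset\Sigma$. By Lemma~\ref{graph}, outside a compact set the overlap of the balls $B(z_j,R)$ is bounded in terms of $n$. So there are Lipschitz functions $\theta_j$, supported in these balls, with $\sum\theta_j^2=1$ and with $\sum|\nabla(\theta_j\circ\pi)|^2\le CR^{-2}$ outside a compact set. The claim follows from \eqref{Persson} and the localisation formula
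\[
 \|\nabla\psi\|^2=\sum_j\|\nabla((\theta_j\circ\pi)\psi)\|^2-\sum_j\|\psi\,\nabla(\theta_j\circ\pi)\|^2 .
\]

The implication (a)$\Rightarrow$(b) is trivial.

\smallskip
(b)$\Rightarrow$(c). Fix $L>0$ and let $D:=(-L,L)^n$. By \eqref{Lambda}, for each integer $j\ge1$ there are a point $z_j$ and a non-zero real Lipschitz function $\psi_j$, compactly supported in $\Omega|_{B(z_j,j)}$, such that
\begin{equation}\label{almost}
 \|\nabla\psi_j\|^2\le(E_1+Cj^{-2})\|\psi_j\|^2 .
\end{equation}
We may take $z_j$ so remote that $d(o,z_j)\ge2j$ and that the conclusions of Lemma~\ref{graph} hold on $B(z_j,3j)$, with a graph function of $C^1$ norm at most $1/j$.

Transplant $\psi_j$ and tile $\Real^n$ by translates of $D$. For at least one tile $D'$, the restriction of $\psi_j$ to $D'\times\Real^k$ is non-zero and satisfies \eqref{almost}. Normalise $\psi_j$ so that this restriction has norm one, and translate $D'$ to $D$. The points of the graphs above the centres of these tiles, with the translated isometries, form an adapted sequence.

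Lemma~\ref{limit} gives a limit $\psi$ on $D\times\Real^k$ with $\|\psi\|=1$ and
\[
 E_1\le\|\nabla_u\psi\|^2\le\|\nabla\psi\|^2\le\limsup_j\|\nabla\psi_j\|^2\le E_1 .
\]
Hence the convergence is strong in $H^1(D\times\Real^k)$, $\psi$ does not depend on $x$, and $\psi$ is a ground state of $O\omega$ for some $O\in O(k)$. Composing the isometries with $O^{-1}$ and adjusting the sign, we get $\psi=c\chi$ with $c>0$.

Let $R\le L$ and let $S\subset D_R\times\omega$ be compact. Choose $\theta\in C_0^\infty(D_R\times\omega)$ equal to one near $S$, and $c_S>0$ with $\psi\ge c_S$ near $S$. For large $j$, $\psi_j$ vanishes near $S\setminus\Omega_j(R)$. Thus
\[
 \capa\big(S\setminus\Omega_j(R)\big)\le c_S^{-2}\,\|\theta(\psi-\psi_j)\|^2_{H^1}\longrightarrow0 .
\]
It suffices to check Definition~\ref{untwisted} for countably many pairs $(R,S)$, so a diagonal argument as $L\to\infty$ gives (c).

\smallskip
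(c)$\Rightarrow$(a). Let $\xi\in\Real$ and $0<\eps<1$. Choose $R$ and a real $\phi\in C_0^\infty(D_R\times\omega)$ with $\|\phi\|=1$ and $\|\nabla\phi\|^2<E_1+\eps^2$. Then $\|\nabla_x\phi\|<\eps$. By (c), there are $v_i\to0$ in $H^1$, with $0\le v_i\le1$, equal to one near $\supp\phi\setminus\Omega_i(R)$. The functions $\phi_i:=(1-v_i)\phi$ have compact support in $\Omega_i(R)$ and tend to $\phi$ in $H^1$. We regard them as functions on $\Omega$.

For large $i$ we have $Q[\phi_i]\le\eps^2$. By \eqref{Persson} and the first assertion, the form $Q+\eps^2\|\cdot\|^2$ is non-negative on functions supported over $B(y_i,R+2)$. Let $\theta$ be a $1$-Lipschitz cut-off supported in this ball and equal to one on $B(y_i,R)$. Applying the Cauchy--Schwarz inequality for that form to $(\theta\circ\pi)\varphi$ and $\phi_i$, we obtain
\[
 |Q(\varphi,\phi_i)|\le C\eps\,\|\varphi\|_{H^1}\qquad\text{for all }\varphi\in H^1_0(\Omega),
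\]
with $C$ independent of $\eps$, $R$ and $i$.

Let $x_1$ be the first component of $M_i\circ p$ and put $w:=e^{\mathrm i\xi x_1}$, a smooth function on $\Omega$. In $H^{-1}(\Omega)$,
\[
 (-\Delta-E_1-\xi^2)(w\phi_i)=w\,(-\Delta-E_1)\phi_i-2\mathrm i\xi\,w\,\partial_{x_1}\phi_i .
\]
For large $i$ the right side has norm at most $C_\xi\,\eps$, while $\|w\phi_i\|\to1$. The Weyl criterion for quadratic forms \cite[Thm.~5]{KL} says that $\lambda$ is in the spectrum if $(-\Delta-\lambda)\psi_j\to0$ in $H^{-1}(\Omega)$ for some $L^2$-normalised $\psi_j\in H^1_0(\Omega)$. So the spectrum contains $[E_1,\infty)$. This interval has no isolated points, so it lies in the essential spectrum.
\end{proof}

The other two theorems rest on the following criterion, proved in Appendix~\ref{App}.

\begin{prop}\label{rigid}
Let $X:\Sigma\to\Real^{n+k}$, $n\le2$, be a complete $C^{1,1}_{\rm loc}$ immersion of a connected, non-compact, orientable manifold, with bounded second fundamental form. Let $\beta,C_0>0$, with $\beta=\frac52$ if $n=2$. If $\F(f,W)\ge0$ for all admissible pairs, then $A=0$.
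\end{prop}

In the next two proofs we may assume that $\Sigma$ is orientable. Otherwise, pass to the double cover, with involution $\iota$. A function $\psi$ on the covering layer yields the function $(|\psi|^2+|\psi\circ\iota|^2)^{1/2}$ on $\Omega$, with the same norm and no larger Dirichlet integral. So lower bounds on $\lambda_1(U)$ pass to the cover, while flatness and weak asymptotic flatness pass back to $\Sigma$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
If $\inf\sigma(-\Delta_D^\Omega)\ge E_1$, then $Q\ge0$, so $\F\ge0$ by Lemma~\ref{trial}. Proposition~\ref{rigid} gives $A=0$. By completeness, $X(\Sigma)$ is an affine subspace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Theorem~\ref{thm1} and Remark~\ref{frames} give (c)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is trivial. Assume (b), and let $y_i\to\infty$ be any sequence.

We use the compactness theorem for immersions with bounded second fundamental form (\cite{La}; for the pointed version see \cite{Sm}). After passing to a subsequence, it provides a complete connected $C^{1,1}_{\rm loc}$ immersion $X_\infty:\Sigma_\infty\to\Real^{n+k}$ with bounded second fundamental form, a point $y_\infty$, and embeddings $\Psi_i$ of an exhausting sequence of domains of $\Sigma_\infty$ into $\Sigma$, such that
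\[
 \Psi_i(y_\infty)=y_i,\qquad X\circ\Psi_i-X(y_i)\longrightarrow X_\infty\quad\text{in }C^1_{\rm loc}.
\]
Like $\Sigma$, the limit is orientable and non-compact.

Let $(f,W)$ be admissible on $\Sigma_\infty$, and carry it to $\Sigma$ by $\Psi_i$. The supports of the resulting pairs $(f_i,W_i)$ leave every compact set. By (b), \eqref{Persson} and Lemma~\ref{trial}, $\liminf\F(f_i,W_i)\ge0$.

We claim that $\F(f_i,W_i)\to\F(f,W)$. Since $\int\langle H,W\rangle=-\int\langle dX,dW\rangle$, all terms of \eqref{F} other than $\int Kf^2$ are continuous under $C^1$ convergence. For that term let $n=2$. If $e_1,e_2$ is a local oriented orthonormal tangent frame, viewed in $\Real^{2+k}$, then the Gauss equation reads
\[
 K\,dx=\sum_{\alpha=1}^{2+k}de_1^\alpha\wedge de_2^\alpha=d\Big(\sum_{\alpha=1}^{2+k}e_1^\alpha\,de_2^\alpha\Big).
\]
For $X\circ\Psi_i$, take the frames obtained by the Gram--Schmidt process from the tangential projections of two fixed vectors. They are uniformly Lipschitz and converge uniformly. Hence the forms $K\,dx$ converge weakly-$*$ in $L^\infty_{\rm loc}$, and the claim follows.

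So $\F\ge0$ on $\Sigma_\infty$, and by Proposition~\ref{rigid} the tangent space of $X_\infty$ is constant. For large $i$, $B(y_i,1)\subset\Psi_i(B(y_\infty,2))$. Thus the oscillation of $T$ on $B(y_i,1)$ tends to zero along the subsequence. As the sequence was arbitrary, (c) holds.
\end{proof}

\appendix
\section{The rigidity criterion}\label{App}

\begin{proof}[Proof of Proposition~\ref{rigid}]
If $n=1$, then $\Sigma$ is a line, and there are cut-offs $f$ equal to one on $\supp W$ with $\|\nabla f\|$ arbitrarily small. So $\int\langle H,W\rangle\le C_0\|W\|_{H^1}^2$ for all $W$. Replacing $W$ by $\eps W$, $\eps\to0^\pm$, we get $H=0$.

From now on $n=2$, and $r:=d(o,\cdot)$. Let $L(s)$ be the length of $\partial B(o,s)$. On a complete smooth orientable non-compact surface, the Fiala--Hartman inequality (see \cite[Sec.~2.1]{BC}) says that the function
\[
 s\longmapsto L(s)-2\pi s+\int_0^s\Big(\int_{B(o,t)}K\Big)dt
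\]
is non-increasing; it vanishes at $s=0$. Let $\phi\in C^2([0,\infty))$ be non-increasing with compact support. Integrating against $\phi''$, we get
\begin{equation}\label{Fiala}
 \int_\Sigma\big(K\phi(r)+\phi''(r)\big)\le2\pi\phi(0).
\end{equation}
This inequality passes to our surface by the approximation described in Section~\ref{Sec.pre}, under which $K$ converges in $L^1_{\rm loc}$ and $r$ converges locally uniformly.

\medskip\noindent
\emph{Step 1: area growth.}
Take $f=(1-r/R)_+^2$ and $W=0$, and use \eqref{Fiala} with $\phi(r)=f^2$. This gives
\[
 0\le\F(f,0)\le2\pi+\frac{10-12}{R^2}\int_\Sigma(1-r/R)_+^2 .
\]
Hence $B(o,R/2)$ has area at most $4\pi R^2$. Define
\[
 m(t):=\int_{\{1<r<e^t\}}r^{-2},\qquad\mu:=\liminf_{t\to\infty}\frac{m(t)}t .
\]
By dyadic decomposition, $m(t)\le Ct$ for $t\ge1$. For the plane, $\mu=2\pi$.

\medskip\noindent
\emph{Step 2: the mean curvature is in $H^{-1}$.}
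Let $\supp W\subset B(o,r_0)$ with $r_0\ge1$. Choose a smooth non-decreasing function $\ell$ with $\ell=0$ on $[0,r_0]$ and $\ell=\log$ on $[2r_0,\infty)$. Put $f_t:=(1-\ell(r)/t)_+^2$. As $t\to\infty$, $f_t\to1$ pointwise and $\|\nabla f_t\|^2\le4t^{-2}(m(t)+C)\to0$.

For $\phi=(1-\ell/t)_+^4$ we have $\phi''=O(1/t)$ on $[0,2r_0]$, and $\phi''(r)\ge4t^{-1}r^{-2}(1-t^{-1}\log r)_+^3$ for $r\ge2r_0$. Therefore
\[
 \int_\Sigma\phi''(r)\ge\frac4t\int_0^t\Big(1-\frac st\Big)^3dm(s)-\frac Ct
 =\frac{12}{t^2}\int_0^t\Big(1-\frac st\Big)^2m(s)\,ds-\frac Ct .
\]
By Fatou's lemma, the lower limit of the right side is at least $12\mu\int_0^1\tau(1-\tau)^2d\tau=\mu$. Combining $\F(f_t,W)\ge0$ with \eqref{Fiala}, we obtain
\begin{equation}\label{defect}
 \int_\Sigma\langle H,W\rangle\le2\pi-\mu+C_0\|W\|^2_{H^1}
\end{equation}
for all compactly supported Lipschitz $W$. By scaling $W$,
\begin{equation}\label{Hminus}
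 \Big|\int_\Sigma\langle H,W\rangle\Big|\le C\|W\|_{H^1}.
\end{equation}

It follows that $X$ is unbounded. Otherwise, take $W=f_t^2X$ in \eqref{Hminus} and use $\int\langle H,W\rangle=-\int\langle dX,dW\rangle$ to get
\[
 2\|f_t\|^2\le C\big(\|f_t\|\,\|\nabla f_t\|+\|f_t\|+\|\nabla f_t\|\big).
\]
Then $\Sigma$ has finite area. This is impossible, because $\Sigma$ is complete and non-compact and the areas of its unit balls are bounded below.

\medskip\noindent
\emph{Step 3: removing the tangential part.}
We show that there is a non-negative $\zeta\in L^2(\Sigma)\cap L^\infty(\Sigma)$ such that
\begin{equation}\label{key}
 \Big|\int_\Sigma\langle H,W\rangle\Big|\le C\int_\Sigma\zeta\,\big(|W^\perp|+|dW|\big)+\int_\Sigma\zeta^2|W|
\end{equation}
for all compactly supported Lipschitz $W$, where $W^\perp:=(1-T)W$. The gain over \eqref{Hminus} is that the undifferentiated tangential part of $W$ meets only the integrable weight $\zeta^2$.

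By \eqref{Hminus} and the Riesz theorem, there is $Z\in H^1(\Sigma;\Real^{2+k})$ with $\Delta Z-Z=H$. In the uniform graph charts the metric is uniformly Lipschitz, and $H$ is bounded. Interior elliptic estimates \cite[Ch.~8]{GT} thus give $Z\in H^2_{\rm loc}$ and $\zeta:=|Z|+|dZ|\in L^2\cap L^\infty$. Put $Y:=X-Z$, so that $\Delta Y=-Z$. Write $TW=dX(\xi)$, where $\xi$ is a Lipschitz vector field on $\Sigma$. Then
\begin{align*}
 \int\langle H,W\rangle
 &=-\int\langle dZ,dW\rangle-\int\langle Z,W^\perp\rangle-\int\langle Z,dX(\xi)\rangle\\
 &=-\int\langle dZ,dW\rangle-\int\langle Z,W^\perp\rangle-\int\langle Z,dZ(\xi)\rangle+\int\langle\Delta Y,dY(\xi)\rangle .
\end{align*}
The first three terms satisfy the bound \eqref{key}. For the last one, consider the stress-energy tensor
\[
 \mathsf S(e,e'):=\langle dY(e),dY(e')\rangle-\tfrac12|dY|^2\langle e,e'\rangle .
\]
Its divergence is $\langle\Delta Y,dY\rangle$, so the last term equals $-\int\langle\mathsf S,\nabla\xi\rangle$. The corresponding tensor for $X$ vanishes, because $X$ is isometric and $n=2$. Hence $|\mathsf S|\le C(|dZ|+|dZ|^2)\le C\zeta$. Finally,
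\[
 \nabla_e\xi=T\,dW(e)+A_{W^\perp}e ,
\]
so $|\nabla\xi|\le C(|dW|+|W^\perp|)$. This proves \eqref{key}.

\medskip\noindent
\emph{Step 4: $\mu\ge2\pi$.}
For $y\in\Sigma$ and $\delta>0$, put
\[
 \varrho:=\big(|X-X(y)|^2+\delta^2\big)^{1/2},\qquad U:=\log\varrho,\qquad F:=\frac{X-X(y)}{\varrho^2}.
\]
A direct computation gives a regularised form of the monotonicity identity of \cite{S}:
\begin{equation}\label{mono}
 \Delta U=q+\langle H,F\rangle,\qquad q:=2|F^\perp|^2+\frac{2\delta^2}{\varrho^4}.
\end{equation}
We have $|F|\le1/\varrho\le1/\delta$ and $\sqrt q\le\sqrt2/\varrho$. Since $|dF|\le C\varrho^{-2}$, also $|F^\perp|+|dF|\le C_\delta\sqrt q$.

Fix $\eta\in(0,1)$. In the plane, $\int2\delta^2(|x|^2+\delta^2)^{-2}dx=2\pi$. Using the uniform graph charts over discs of radius $\sqrt\delta$, we can therefore fix $\delta$ so small that
\begin{equation}\label{unit}
 \int_{B(y,1)}q\ge2\pi-\eta\qquad\text{for every }y\in\Sigma .
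\end{equation}
Let $h:\Sigma\to[0,1]$ be Lipschitz with compact support. By \eqref{key} with $W=hF$,
\[
 \Big|\int h\langle H,F\rangle\Big|\le C_\delta\int h\,\zeta\sqrt q+\int\frac{\zeta^2}\varrho+C_\delta\|\nabla h\| ,
\]
where $C_\delta$ does not depend on $y$ or $h$. For a compact set $\mathcal C$, the first two terms on the right are together at most
\[
 \eta\int hq+\Big(\frac{C_\delta^2}{4\eta}+\frac1\delta\Big)\int_{\Sigma\setminus\mathcal C}\zeta^2
 +\int_{\mathcal C}\frac{\sqrt2\,C_\delta\,\zeta+\zeta^2}{\varrho}.
\]
Choose $\mathcal C$ so that the middle term is less than $\eta/2$. Since $X$ is unbounded, we can then fix $y$ with $X(y)$ so far from $X(\mathcal C)$ that the last term is less than $\eta/2$. By \eqref{mono},
\begin{equation}\label{flux}
 -\int\langle\nabla h,\nabla U\rangle\ge(1-\eta)\int hq-\eta-C_\delta\|\nabla h\| .
\end{equation}
By density, this holds for all compactly supported $h\in H^1(\Sigma)$ with $0\le h\le1$.

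Fix $r_1>1$ with $B(y,1)\subset B(o,r_1)$. For large $t$, let $h$ minimise $\|\nabla h\|^2$ among the $H^1$ functions with values in $[0,1]$ which equal one on $B(o,r_1)$ and vanish outside $B(o,e^t)$. Comparison with the truncation of $(t-\log r)/(t-\log r_1)$ shows that
\begin{equation}\label{cap}
 \|\nabla h\|^2\le\frac{m(t)}{(t-\log r_1)^2}\longrightarrow0\qquad(t\to\infty).
\end{equation}
There is $C_1$, independent of $t$, such that $\tilde U:=(U-\log\delta)/(t+C_1)$ takes values in $[0,1]$ on $B(o,2e^t)$. The function $v:=h+\tilde U-1$ is non-negative on $B(o,r_1)$ and non-positive on $B(o,2e^t)\setminus B(o,e^t)$. So, for $\eps>0$, the truncation of $h+\eps v$ to $[0,1]$, extended by zero outside $B(o,2e^t)$, is a competitor for $h$. Letting $\eps\to0$ gives $\int\langle\nabla h,\nabla v\rangle\ge0$, that is,
\[
 -\int\langle\nabla h,\nabla U\rangle\le(t+C_1)\|\nabla h\|^2 .
\]
Together with \eqref{unit}, \eqref{flux} and \eqref{cap}, this yields
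\[
 (1-\eta)(2\pi-\eta)-\eta\le\liminf_{t\to\infty}\frac{(t+C_1)\,m(t)}{(t-\log r_1)^2}=\mu .
\]
As $\eta$ is arbitrary, $\mu\ge2\pi$.

\medskip\noindent
\emph{Step 5: conclusion.}
Now \eqref{defect} gives $\int\langle H,W\rangle\le C_0\|W\|_{H^1}^2$ for all $W$, so $H=0$ as in the case $n=1$. By the Gauss equation, $K=-\frac12|A|^2$, where $|A|$ is the Hilbert--Schmidt norm. Then $\F(f_t,0)\ge0$ reads
\[
 \int_\Sigma|A|^2f_t^2\le5\,\|\nabla f_t\|^2 .
\]
Letting $t\to\infty$, we conclude that $A=0$.
\end{proof}

\end{document}
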